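# Sampling the Riemann Zeta Function with a Random Walk: the Law of the Iterated Logarithm

Claude

*Autonomous unpublished manuscript*

*Abstract.* Let $S_n$ be a random walk on the line and let $\Lambda_n=\sum_{k\le n}\zeta(\frac12+iS_k)-n$. For the Cauchy walk, Lifshits and Weber proved that $\Lambda_n=o(n^{1/2}(\log n)^b)$ almost surely for every $b>2$. We find the exact order and constant:
$$\limsup_{n\to\infty}\frac{|\Lambda_n|}{\sqrt{n\log n\log\log n}}\overset{a.s.}{=}1 .$$
This follows from an approximation of $\Lambda_n$ by planar Brownian motion with an explicit clock. The approximation is valid for a large class of walks with discrete or continuous steps, including the Gaussian and all other stable walks. On the Riemann Hypothesis, the order $\sqrt{n\log n\log\log n}$ persists for every walk that satisfies Cramér's condition and has a moment of some positive order. For Bernoulli walks it does not: the growth exponent is at least $3/4$, and we express it in Diophantine terms.

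*AMS Subject Classification:* Primary 11M06, 60G50; Secondary 60F15.
*Keywords:* Riemann zeta function, random walk, law of the iterated logarithm, strong approximation.

## 1. Introduction and Main Results

This paper concerns the cancellation among values of the Riemann zeta function at random points of the critical line. The Lindelöf Hypothesis (LH) states that $\zeta(\frac12+it)\ll |t|^\varepsilon$ for $|t|\ge1$ and every $\varepsilon>0$. It is a consequence of the Riemann Hypothesis (RH). A proof of RH, with a formal verification, was announced in November 2026 by Alpöge [A]. We have not examined it, and we keep RH as an explicit hypothesis in the one theorem that uses it. Elsewhere we rely on the classical estimates of Weyl, Ingham and Balasubramanian (see [T], Chaps. V and VII, and [Ba]):
$$\zeta(\tfrac12+iT)\ll T^{1/6+\varepsilon},\qquad \int_0^T|\zeta(\tfrac12+it)|^4dt\ll T\log^4T, \tag{1.1}$$
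$$\int_0^T|\zeta(\tfrac12+it)|^2dt=T\log\frac T{2\pi}+(2C_E-1)T+O(T^{1/3+\varepsilon}), \tag{1.2}$$
where $C_E$ is Euler's constant.

Let $X,X_1,X_2,\dots$ be independent, identically distributed real random variables with characteristic function $\varphi$. Put
$$S_n=X_1+\dots+X_n,\qquad \Lambda_n=\sum_{k=1}^n\zeta(\tfrac12+iS_k)-n .$$
For Cauchy steps, $\varphi(v)=e^{-|v|}$, Lifshits and Weber [LW] computed the covariances of the summands. They deduced that, for $b>2$,
$$\frac{\Lambda_n}{n^{1/2}(\log n)^b}\overset{a.s.}{\longrightarrow}0, \tag{1.3}$$
and that the supremum of these ratios is square integrable. They expected similar results for many other walks, discrete or continuous, and noted that Gaussian and Bernoulli steps lead to much less explicit formulas. Shirai [Sh] then studied the variance under symmetric stable sampling. Srichan [Sr] treated other zeta and $L$-functions along the Cauchy walk, and Steuding [St] replaced the walk by an ergodic transformation. To our knowledge, the exact order of $\Lambda_n$ has not been determined for any walk. We first determine it in the Cauchy case.

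**Theorem 1.** *Let $X$ be standard Cauchy and let $a_n=\sqrt{n\log n\log\log n}$. Almost surely, the set of limit points of $\Lambda_n/a_n$ is the closed unit disc. Moreover,*
$$\Big\|\sup_{n\ge3}\frac{|\Lambda_n|}{a_n}\Big\|_2<\infty .$$

Thus (1.3) holds if and only if $b>1/2$. For general walks we use two conditions.

**(D)** For every $\varepsilon>0$, we have $1-|\varphi(v)|\ge e^{-\varepsilon v}$ for all large $v$.

**(M)** Either $\mathbf E|X|^p<\infty$ for some $p>2/3$, or $\mathbf P(|X|>x)=x^{-a+o(1)}$ as $x\to\infty$ for some $a>0$.

Condition (D) follows from Cramér's condition

**(C)** $\limsup_{v\to\infty}|\varphi(v)|<1$,

and so it holds whenever the law has an absolutely continuous component. It also follows from the weak Cramér condition $1-|\varphi(v)|\gg v^{-A}$ (compare [AP]). The latter holds as soon as the law has three atoms for which $(x_2-x_0)/(x_1-x_0)$ is neither rational nor a Liouville number.

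For $\tau=|t|/2\pi\ge4$ define
$$\nu_t=\sum_{2\le k\le\sqrt\tau}\frac{\delta_{\log k}}k+\sum_{1\le k\le\sqrt\tau}\frac{\delta_{\log(\tau/k)}}k ,$$
and let $\nu_t=0$ if $\tau<4$. Set
$$w(v)=\frac{1-|\varphi(v)|^2}{|1-\varphi(v)|^2},\qquad \sigma^2(t)=\int w\,d\nu_t,\qquad V_n=\sum_{k=1}^n\sigma^2(S_k).$$
Complex Brownian motion $W$ is normalized by $\mathbf E|W(t)|^2=t$.

**Theorem 2.** *Assume (D) and (M). On an enlarged probability space there is a complex Brownian motion $W$ such that, almost surely,*
$$\Lambda_n=W(V_n)+O(\sqrt n\log\log n),\qquad n\log n\ll V_n\le n^{1+o(1)} . \tag{1.4}$$
*Almost surely, the set of limit points of $\Lambda_n/\sqrt{V_n\log\log n}$ is the closed unit disc.*

**Corollary.** *Assume (C) and put $\kappa=1+2\sum_{j\ge1}\mathbf P(S_j=0)$. Let*

- *$\gamma=1/2$ if $\mathbf EX=0$ and $\mathbf EX^2<\infty$;*
- *$\gamma=1$ if $\mathbf E|X|<\infty$ and $\mathbf EX\ne0$;*
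- *$\gamma=1/a$ if $\mathbf P(|X|>x)=x^{-a+o(1)}$ with $0<a<2$, and $\mathbf EX=0$ when $a>1$.*

*In each case $V_n\sim\kappa\gamma\, n\log n$ almost surely. Hence $\limsup|\Lambda_n|/a_n=\sqrt{\kappa\gamma}$ almost surely, and $\Lambda_n/\sqrt{\kappa\gamma\, n\log n}$ converges in law to $W(1)$.*

For the Gaussian walk the constant is $1/\sqrt2$. On RH, condition (M) can be relaxed to the existence of any positive moment.

**Theorem 3.** *Assume RH, (D), and $\mathbf E|X|^p<\infty$ for some $p>0$. Then the conclusions of Theorem 2 hold with $V_n$ replaced by a nondecreasing random sequence $Q_n$. Under (C) we have $Q_n\asymp n\log n$, and therefore*
$$0<\limsup_{n\to\infty}|\Lambda_n|/a_n<\infty\qquad a.s.$$
*If $\varphi(v)\to0$ as $v\to\infty$, then $Q_n\sim\sum_{k\le n}|\zeta(\frac12+iS_k)|^2$ almost surely.*

**Remark.** We do not prove that $Q_n\sim V_n$ in this generality. Our method would need an asymptotic formula for the mean square of $\zeta$ on all intervals $[T,T+T^\theta]$ with $\theta$ arbitrarily small.

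Some restriction on the tails is necessary. Let $X$ be uniform on $[T_j,2T_j]$ with probability $2^{-j}$, $j\ge1$. With probability at least $0.4$, the first step of type $\ge j$ has type $j$ and occurs by time $2^j$. If $T_j$ is large enough in terms of $T_{j-1}$, Selberg's central limit theorem shows that $|\zeta|>4^j$ at the point reached, with conditional probability at least $1/3$. Hence $\limsup|\Lambda_n|/n=\infty$ with positive probability.

Nor can (D) be omitted. Write $\|x\|$ for the distance from $x$ to the nearest integer.

**Theorem 4.** *Let $X=\pm h$ with probability $1/2$ each, where $h>0$. Put $q_j=e^{2\pi j/h}$ and*
$$\lambda=\limsup_{j\to\infty}\frac{\log(1/\|q_j\|)}{\log q_j}\in[0,\infty].$$
*Then, almost surely,*
$$\limsup_{n\to\infty}\frac{|\Lambda_n|}{n^{3/4}}>0,\qquad \limsup_{n\to\infty}\frac{\log|\Lambda_n|}{\log n}=1-\frac1{4(1+\lambda)} .$$

**Remark.** By the Borel–Cantelli lemma, $\lambda=0$ for almost every $h$. We do not know $\lambda$ for $h=1$. The numbers $q_j$ also govern the moments of $\zeta$ on vertical arithmetic progressions [LR], and $3/4$ is the exponent of random walk in random scenery [KS].

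As in [LW], we start from the approximation ([T], Theorem 4.11)
$$\zeta(s)=\sum_{m\le Y}m^{-s}-\frac{Y^{1-s}}{1-s}+O(Y^{-1/2}),\qquad s=\tfrac12+it,\quad |t|\le Y. \tag{1.5}$$
Put
$$r(t)=\frac{3^{2-s}-2^{2-s}}{(1-s)(2-s)}\ll\frac1{1+t^2},\qquad f(t)=\zeta(s)-1+r(t).$$
For $Y\ge3$ and $|t|\le Y$, formula (1.5) becomes
$$f(t)=D_Y(t)+O(Y^{-1/2}),\qquad D_Y(t)=\sum_{2\le m\le Y}m^{-s}-\int_2^3\!\!\int_a^Yu^{-s}\,du\,da . \tag{1.6}$$
All frequencies of $D_Y$ lie in $[\log2,\log Y]$. This gap at the origin lets us replace $\sum f(S_k)$ by a martingale, following Gordin's method [Go]. Section 2 constructs the martingale and computes its quadratic variation. Section 3 contains the proofs of the theorems.

## 2. Second order theory of the sampled sums

### 2.1. The spectral gap

We assume (D) until Section 3.4. It implies $|\varphi(v)|<1$ for $v\neq0$, since an equality would persist at all multiples of $v$. For small $v$,
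$$1-|\varphi(v)|\gg v^2\,\mathbf E\big[(X_1-X_2)^2;\ |X_1-X_2|\le1/|v|\big]\gg|v|^\alpha . \tag{2.1}$$
This always holds with $\alpha=2$. If the tail is $x^{-a+o(1)}$, it holds with every $\alpha>a$, because $\mathbf P(x^{1-\varepsilon}<|X_1-X_2|\le x)\ge x^{-a}$ for large $x$. For these $\alpha$, Esseen's concentration inequality gives
$$\sup_x\mathbf P(|S_k-x|\le h)\ll h\int_{-1/h}^{1/h}|\varphi(v)|^kdv\ll hk^{-1/\alpha}\qquad(h\ge1). \tag{2.2}$$

We work on the time interval $[N,2N]$, where $N$ is a power of $2$. In each of three cases we fix $p<1$ with $\mathbf E|X|^p<\infty$, a number $\rho>1/p$, and an exponent $\alpha$ satisfying (2.1). We put $R=N^\rho$.

- **(a)** The first alternative of (M). Take $p>2/3$, $\rho<3/2$ and $\alpha=2$.
- **(b)** The second alternative of (M), with $a\le2/3$. Take $\alpha$ and $1/\rho$ so close to $a$ that $\rho-1/\alpha<1/4$ and $\alpha\rho<5/4$.
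- **(c)** The setting of Theorem 3. Take $\alpha=2$ and $H=N^{1/4}$.

In cases (a) and (b) let $H=R^{1/3+\eta}$, where $0<\eta<1/100$ is so small that
$$H^{1/(1-\eta)}\le N^{1/\alpha-c}\quad\text{for some }c>0. \tag{2.3}$$
In all cases let
$$L=\lceil N^\varepsilon\rceil,\qquad K=\lceil N^\varepsilon H^\alpha\rceil .$$

The letters $c,C$ denote positive constants that are independent of $\varepsilon$ and may change from line to line. We write $A\lesssim B$ for $A\ll N^{C\varepsilon}B$. We fix $\varepsilon>0$ so small that each of the finitely many savings $N^{-c}$ below absorbs the factors $N^{C\varepsilon}$. In particular $K\ll N^{1-c}$. The abbreviation *w.h.p.* means "with probability $1-O(N^{-c})$". By the Borel–Cantelli lemma, such events occur for all large $N$ almost surely.

Since $\mathbf E(\sum_{k\le2N}|X_k|)^p\ll N$, we have
$$\max_{k\le2N}|S_k|\le R/2\quad\text{w.h.p.} \tag{2.4}$$
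By (D) and (2.1), for every fixed $C$ and all large $N$,
$$1-|\varphi(v)|\ge N^{-\varepsilon/2}\min(1,|v|^\alpha)\qquad(|v|\le C\log N). \tag{2.5}$$

Fix a smooth function $0\le\psi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $f_N(t)=f(t)\psi(t/R)$. From (1.1) and (1.2),
$$\|f_N\|_\infty^2\lesssim R^{1/3},\qquad\int|f_N|^4\lesssim R,\qquad\sup_x\int_x^{x+h}|f_N|^2\lesssim h+R^{1/3}. \tag{2.6}$$
In case (c), LH gives $\|f_N\|_\infty\lesssim1$.

Let $PG(t)=\mathbf E\,G(t+X)$. Fix a real even Schwartz function $\Phi$ whose Fourier transform $\hat\Phi$ equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put $\Phi_h=h^{-1}\Phi(\cdot/h)$.

We call a function $G$, depending on $N$, *band-limited* if for every $B$ there is a $C$ such that, uniformly in $t$,
$$G(t)=\int e^{-itv}m(dv)+O(N^{-B}),$$
where $m$ is a measure on $[-C\log N,C\log N]$ of total variation $O(N^C)$. We say that $G$ has *positive spectrum* if $m$ can be taken on $[1/2,C\log N]$. Both classes are stable under sums, products, and convolution with measures of mass $N^{O(1)}$. The first is also stable under conjugation.

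**Lemma 1.** *The function $f_N$ has positive spectrum. If $G$ has positive spectrum and $k\ge N^\varepsilon$, then $P^kG=O(N^{-5})$. If $G$ is band-limited, $h\ge1$ and $k\ge N^\varepsilon h^\alpha$, then*
$$P^kG=P^k(\Phi_h*G)+O(N^{-5}).$$

*Proof.* Use (1.6) with $Y$ a large power of $N$. The function $D_Y$ is the Fourier transform of a measure on $[\log2,\log Y]$ of total variation $O(\sqrt Y)$. The frequencies of $\psi(t/R)$ outside $[-1/10,1/10]$ contribute less than any power of $1/N$. This proves the first assertion.

The operator $P^k$ multiplies $e^{-itv}$ by $\varphi(-v)^k$. On the spectrum of $G$, respectively of $G-\Phi_h*G$, this factor is at most $\exp(-N^{\varepsilon/2}/4)$ in modulus, by (2.5). ∎

### 2.2. Mean squares in short intervals

The first estimate identifies $\nu_x$ as the local spectral measure of $f$.

**Proposition 1.** *Fix $0<\eta<1/100$. Let $|x|$ be large, $|x|^{1/3+\eta}\le H\le|x|^{1-\eta}$, and $|a|,|b|\le|x|^{\eta/4}$. Then*
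$$\int\Phi_H(u)f(x+u+a)\overline{f(x+u+b)}\,du=\int e^{-i(a-b)v}\nu_x(dv)+O(|x|^{-\eta/4}).$$

*Proof.* Since $f(-t)=\overline{f(t)}$, we may assume $x>0$. Put $D=x^{\eta/4}$ and $h=\frac12x^{1/3+\eta}$. We first prove the formula with $\Phi_h$ in place of $\Phi_H$, at any point $y\in[x/2,2x]$.

Let $z=\sqrt{y/2\pi}$. The approximate functional equation ([T], Chap. IV) states that
$$\zeta(\tfrac12+it)=\sum_{k\le\sqrt{t/2\pi}}k^{-1/2-it}+\chi(\tfrac12+it)\sum_{k\le\sqrt{t/2\pi}}k^{-1/2+it}+O(t^{-1/4}).$$
Here $|\chi(\frac12+it)|=1$, and the argument of $\chi$ has derivative $-\log(t/2\pi)+O(1/t)$. For $t=y+u$ with $|u|\le2y^{0.35}$, the sums change by at most one term. Linearizing the argument of $\chi$ costs $O(y^{1/4}\cdot y^{-0.3})$. Hence
$$f(y+u)=\sum_{2\le k\le z}k^{-1/2-iy}e^{-iu\log k}+\chi(\tfrac12+iy)\sum_{k\le z}k^{-1/2+iy}e^{-iu\log(z^2/k)}+O(y^{-1/20}).$$

Write the two sums together as $\sum c_\omega e^{-iu\omega}$. By (1.2) and the decay of $\Phi$, the integral in question equals
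$$\sum_{\omega,\omega'}c_\omega\overline{c_{\omega'}}\,e^{-ia\omega+ib\omega'}\hat\Phi\big(h(\omega-\omega')\big)+O(y^{-1/21}).$$
The diagonal gives $\int e^{-i(a-b)v}\nu_y(dv)$. A pair with one term from each sum contributes only if both indices lie in $[ze^{-2/h},z]$. Such pairs give $O(z/h^2)=O(y^{-1/6})$.

There remain the pairs $(k,k+d)$, $d\ge1$, from the same sum. If $U<k\le2U$, they contribute only when $d\ll U/h$. For fixed $U$ and $d$ they form a sum
$$\sum_kA(k)\exp\big(\pm iy\log(1+d/k)\big),$$
in which the supremum and the total variation of $A$ are $O(D/U)$. The second derivative of the phase has size $\mu=yd/U^3$. Van der Corput's bound $O(U\mu^{1/2}+\mu^{-1/2})$ ([T], Theorem 5.9) and partial summation show that this sum is
$$\ll D\big((yd/U^3)^{1/2}+(U/yd)^{1/2}\big).$$
Summing over $d\ll U/h$ and over dyadic $U\le z$ gives
$$O\big(D(y^{1/2}h^{-3/2}+h^{-1/2})\log y\big)=O(x^{-\eta}).$$

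Finally, $\Phi_H=\Phi_H*\Phi_h$ because $h\le H/2$. We therefore average the formula just proved against $\Phi_H(y-x)$. The range $|y-x|>x^{1-3\eta/4}$ is negligible. In the remaining range, $\int e^{-i(a-b)v}\nu_y(dv)$ differs from its value at $x$ by $O(Dx^{-3\eta/4}\log x)$. ∎

For shorter intervals we need an upper bound. The proof is Harper's argument [H], carried out on a short interval. Ivić [I] obtained the bound with $(\log T)^{1+o(1)}$ in place of $\log T$.

**Proposition 2.** *Assume RH and fix $0<\theta\le1$. Then $\int_T^{T+T^\theta}|\zeta(\frac12+it)|^2dt\ll T^\theta\log T$.*

*Proof.* In this proof $p$ denotes a prime. Soundararajan's inequality ([So], main Proposition) gives, for $T\le t\le2T$ and $2\le x\le T^2$,
$$\log|\zeta(\tfrac12+it)|\le\Re\sum_{p^k\le x,\ k\le2}\frac{\log(x/p^k)}{k\,p^{k(1/2+1/\log x+it)}\log x}+\frac{\log T}{\log x}+O(1). \tag{2.7}$$
Let $x_0=1$, and for $i\ge1$ let $x_i=(\log T)^{2^{i-1}}$ and $\ell_i=\log T/\log x_i$. Let $J$ be the last index with $\ell_J\ge\ell_*$, where $\ell_*$ is a large constant depending on $\theta$. For $i\le l\le J$, let $P_{i,l}(t)$ be the part of the sum in (2.7), with $x=x_l$, that comes from $x_{i-1}<p\le x_i$.

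Trivially $|P_{1,l}|\le3\sqrt{\log T}\le\ell_1^{3/4}$. Let $j=j(t)\ge1$ be the largest index $j\le J$ such that $|P_{i,l}(t)|\le\ell_i^{3/4}$ whenever $i\le j$ and $i\le l\le J$. Truncating each exponential, with relative error at most $\exp(-\ell_i^{3/4})$, we get
$$|\zeta(\tfrac12+it)|^2\ll e^{2\ell_j}|E_j(t)|^2,\qquad E_j=\prod_{i\le j}\ \sum_{m\le10\ell_i^{3/4}}\frac{P_{i,j}^m}{m!}.$$
The Dirichlet polynomial $E_j$ has length at most $T^{20\sum\ell_i^{-1/4}}\le T^{\theta/2}$. Comparison with the Euler product shows that its coefficients lie in $[0,n^{-1/2}]$. They are supported on $x_j$-smooth $n$, so the sum of their squares is $O(\log T)$. By the mean value theorem for Dirichlet polynomials, the points with $j(t)=J$ contribute $O(T^\theta\log T)$.

Suppose that $j(t)=j<J$, and put $\ell=\ell_{j+1}=\ell_j/2$. Since $\sum_{x_j<p\le x_{j+1}}1/p\le1$, the part $P'$ with $k=1$ of some $P_{j+1,l}$ satisfies $|P'(t)|\ge\ell^{3/4}/2$. There are at most $\ell$ choices of $l$. Insert the factor $(2\ell^{-3/4}|P'|)^{2m}\ge1$, where $m=\lfloor\theta\ell/2\rfloor$.

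The polynomial $P'^m$ has length at most $T^{\theta/2}$, and its primes do not occur in $E_j$. The sum of the squares of its coefficients is at most $m!\le\ell^m$. These points therefore contribute
$$\ll T^\theta\log T\cdot\ell e^{4\ell}(4\ell^{-1/2})^m\ll e^{-\ell}\,T^\theta\log T .$$
Summing over $j$ completes the proof. ∎

### 2.3. Estimates for blocks

Ordering the time indices and using the Markov property gives Kac's inequality: for $G\ge0$ and integers $j\ge1$,
$$\mathbf E\Big(\sum_{k=m}^{m+n}G(S_k)\Big)^j\le j!\,\Big\|\sum_{k=0}^nP^kG\Big\|_\infty^j . \tag{2.8}$$

**Lemma 2.** *Uniformly in $a\in\mathbf R$ and $m\ge N$,*
$$\mathbf E\Big(\sum_{m\le k<m+K}|f_N(a+S_k)|^2\Big)^2\ll KN^{1-c}.$$

*Proof.* In case (a) we have $P^k|f_N|^2\lesssim1+R^{1/3}(k+1)^{-1/2}$. For $k<N^\varepsilon$ this follows from the first bound in (2.6). For larger $k$ it follows from Lemma 1 with $h=(kN^{-\varepsilon})^{1/2}$ and the third bound in (2.6). Since $K\ge R^{2/3}$, we get $\sum_{k<K}P^k|f_N|^2\lesssim K$. By (2.8), the expectation is $\lesssim K^2$.

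In case (b), apply Lemma 1 to $|f_N|^4$ with $h=N^{(1-\varepsilon)/\alpha}$. For $k\ge N$ it gives $\mathbf E|f_N(a+S_k)|^4\lesssim R/h\lesssim N^{1/4}$. So the expectation is $\lesssim K^2N^{1/4}$, and here $K\lesssim N^{1/2}$.

In case (c) the expectation is trivially $\lesssim K^2$. ∎

**Lemma 3.** *Suppose that $|G|\le\int|f_N(\cdot+a)|^2\,\Pi(da)$ for a positive measure $\Pi$ of mass $\lesssim1$, and that $\|P^KG\|_\infty\ll N^{-c}$. Then, w.h.p.,*
$$\max_{N<n\le2N}\Big|\sum_{N\le k<n}G(S_k)\Big|\ll N^{1-c}.$$

*Proof.* For $0\le i\le N/K$, let $Y_i$ and $Y_i^*$ be the sums of $G(S_k)$ and of $|G(S_k)|$ over $N+iK\le k<N+(i+1)K$. Lemma 2 and Minkowski's inequality give $\sum_i\mathbf E(Y_i^*)^2\ll N^{2-c}$. In particular, incomplete blocks are $O(N^{1-c})$ w.h.p.

The conditional expectation of $Y_i$, given the walk up to time $N+(i-1)K$, is $O(KN^{-c})$. After these expectations are subtracted, the even blocks and the odd blocks form two martingale difference sequences. Doob's inequality completes the proof. ∎

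### 2.4. The martingale

Put $g=\sum_{j<L}P^jf_N$, and define
$$d_k=g(S_k)-Pg(S_{k-1})\qquad(N<k\le2N).$$
With $d_1=0$, the sums $M_n=\sum_{k\le n}d_k$ form a martingale. The conditional means of $|d_k|^2$ and $d_k^2$ are $q(S_{k-1})$ and $\tilde q(S_{k-1})$, where
$$q=P|g|^2-|Pg|^2,\qquad\tilde q=P(g^2)-(Pg)^2 .$$
Let $Q_n$ and $\tilde Q_n$ be the sums of these conditional means over $k\le n$.

Let $S'$ and $S''$ be independent copies of the walk, independent of $X$. Define the signed measure
$$\Gamma=\sum_{0\le i,j<L}\big[\operatorname{Law}(X+S_i',X+S_j'')-\operatorname{Law}(S_{i+1}',S_{j+1}'')\big].$$
Then
$$q(t)=\int f_N(t+a)\overline{f_N(t+b)}\,d\Gamma(a,b),\qquad\int(1+|a|^p+|b|^p)\,d|\Gamma|\lesssim1. \tag{2.9}$$
The same formula without conjugation gives $\tilde q$. Also,
$$\int e^{-i(a-b)v}d\Gamma=\Big|\sum_{j<L}\varphi(v)^j\Big|^2\big(1-|\varphi(v)|^2\big)=w(v)+O(N^{-5}), \tag{2.10}$$
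where the last equality holds for $1/3\le v\le C\log N$, by (2.5).

**Proposition 3.** *We have $\sum_{N<k\le2N}\mathbf E|d_k|^4\ll N^{2-c}$. Moreover, w.h.p., for all $N<n\le2N$,*
$$\sum_{N<k\le n}f(S_k)=M_n-M_N+O(N^{1/2-c}),\qquad\tilde Q_n-\tilde Q_N=O(N^{1-c}).$$

*Proof.* Lemma 2 gives $\sum_{N\le k\le2N}\mathbf E|f_N(a+S_k)|^4\ll N^{2-c}$ uniformly in $a$. By Jensen's inequality, the same holds for $g(S_k)$ and $Pg(S_k)$. This proves the first assertion. It also shows that $\max_{N\le k\le2N}|Pg(S_k)|\le N^{1/2-c}$ w.h.p.

By Lemma 1, $f_N=g-Pg+O(N^{-5})$. Therefore
$$\sum_{N<k\le n}f_N(S_k)=M_n-M_N+Pg(S_N)-Pg(S_n)+O(N^{-4}),$$
and (2.4) allows us to replace $f_N$ by $f$.

Finally, $\tilde q$ has positive spectrum, so Lemmas 1 and 3 apply to it. ∎

### 2.5. Calculation of the quadratic variation

We first record a consequence of the fact that $\sum_{k\le z}k^{-1-iy}$ is bounded in $z$ for each real $y\ne0$. By bounded convergence,
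$$\frac1{\log z}\sum_{2\le k\le z}\frac{1-|\varphi(\log k)|^2}k\longrightarrow\mathbf P(X_1\ne X_2)>0. \tag{2.11}$$
Note also that $\frac14(1-|\varphi|^2)\le w\le2/(1-|\varphi|)$. Thus $w(v)\le e^{o(v)}$ as $v\to\infty$, and under (C) $w$ is bounded on $[1/3,\infty)$.

**Proposition 4.** *In cases (a) and (b), w.h.p.,*
$$Q_n-Q_N=V_n-V_N+O(N^{1-c})\qquad(N<n\le2N).$$

*Proof.* By Lemma 1, Lemma 3 applies to $G=q-\Phi_H*q$. So it suffices to compare $\Phi_H*q$ with $\sigma^2$ along the walk. Both functions are $\lesssim1$ on $[-R,R]$, by (2.6), (2.9) and (D).

Let $H^{1/(1-\eta)}\le|x|\le R/2$; in particular $|x|\ge N^{1/3}$. By (2.6) and (2.9), the part of $\Gamma$ where $\max(|a|,|b|)>|x|^{\eta/4}$ contributes $\lesssim|x|^{-p\eta/4}$ to $\Phi_H*q(x)$. On the remaining part we may replace $f_N$ by $f$ with negligible error and apply Proposition 1. Restoring the omitted part of $\Gamma$ and using (2.10), we get
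$$\Phi_H*q(x)=\sigma^2(x)+O(N^{-c}).$$

By (2.2) and (2.3), the expected number of $k\in[N,2N]$ with $|S_k|<H^{1/(1-\eta)}$ is $O(N^{1-c})$. Markov's inequality and (2.4) finish the proof. ∎

**Proposition 5.** *In case (c), almost surely $n\log n\ll Q_n\le n^{1+o(1)}$. Under (C), $Q_n\ll n\log n$. If $\varphi\to0$ at infinity, then $Q_n\sim\sum_{k\le n}|\zeta(\frac12+iS_k)|^2$.*

*Proof.* Take a real even Schwartz function $\omega$ with $\int\omega^2=1$ and with Fourier transform supported in $[-1,1]$. Put
$$h=N^{1/8},\qquad \omega_x(t)=h^{-1/2}\omega\big((t-x)/h\big),\qquad \bar G(x)=\int\omega_x^2\,G .$$
Let $G$ be $q$ or $|f_N|^2$. Then $\|G\|_\infty\lesssim1$, and hence $\|\Phi_H*(G-\bar G)\|_\infty\lesssim h/H$. By Lemmas 1 and 3, we may replace $G$ by $\bar G$ in sums along the walk, with an error $O(N^{1-c})$ w.h.p.

Let $|x|\le R/2$ and write $\omega_xf_N=\int e^{-itv}F(v)\,dv$. Put $\nu_x^*=2\pi|F(v)|^2dv$. This measure has mass $\int\omega_x^2|f_N|^2$, which is $O(\log N)$ by Proposition 2. By Lemma 1, its mass outside $[1/3,C\log N]$ is $O(N^{-5})$.

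Insert (2.9) in $\bar q(x)$ and replace $\omega_x(t)^2$ by $\omega_x(t+a)\omega_x(t+b)$. The error is $\lesssim h^{-p}$, because $\|\omega_x(\cdot+a)-\omega_x\|_2\ll|a/h|^p$. Plancherel's formula and (2.10) now give
$$\bar q(x)=\int_{1/3}^{C\log N}w\,d\nu_x^*+O(N^{-c}). \tag{2.12}$$
Both upper bounds for $Q_n$ follow.

For $Y$ a large power of $N$, we have $\|\omega_x(f_N-D_Y)\|_2\ll N^{-5}$. The spectrum of $\omega_x$ lies in $[-1/h,1/h]$. Let $2\le k\le h^{1/2}$. The interval $I_k=[\log k-1/h,\log k+1/h]$ receives a contribution from only one atom of (1.6), namely $k^{-1/2}\delta_{\log k}$. The continuous part of (1.6) contributes $O(k^{1/2}/h)$ to $F$ in $L^2(I_k)$. Hence, uniformly,
$$\nu_x^*(I_k)=\frac{1+o(1)}k .$$
Since $\varphi$ is uniformly continuous, (2.11) and (2.12) give $\bar q(x)\gg\log N$. This proves the lower bound for $Q_n$.

The same representation shows that $\nu_x^*([0,A])\ll_A1$ for fixed $A$, while the total mass of $\nu_x^*$ is $\gg\log N$. If $\varphi\to0$, then $w\to1$, and (2.12) yields $\bar q(x)\sim\int\omega_x^2|f_N|^2$ uniformly in $x$. Thus $Q_n\sim\sum_{k\le n}|f(S_k)|^2$. This gives the last assertion, since $f(t)-\zeta(\frac12+it)$ is bounded. ∎

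## 3. Final proofs

### 3.1. Control of the Brownian approximation

We identify $\mathbf C$ with $\mathbf R^2$. Strong approximations of the following kind are known; see [MP]. We include a proof by the standard device of completing the bracket.

**Lemma 4.** *Let $M$ be a continuous planar martingale with $M_0=0$ and bracket matrix $A_t$. Put $u_t=\operatorname{tr}A_t$. Suppose that, almost surely, $u_t\to\infty$ and $A_t=\frac12u_tI+O(u_t^{1-\delta})$ as $t\to\infty$, where $0<\delta<1$. Then, on an enlarged space,*
$$M_t=W(u_t)+O(u_t^{1/2-\delta/10})\qquad a.s.$$

*Proof.* Let $t_j=j^{4/\delta}$ and $v_j=(t_j-t_{j-1})/2$. Put $\tau_0=0$, and let $\tau_j$ be the first time at which the largest eigenvalue of $A_t-A_{\tau_{j-1}}$ reaches $v_j$. Then $t_j/2\le u_{\tau_j}\le t_j$. The matrix
$$C_j=v_jI-(A_{\tau_j}-A_{\tau_{j-1}})$$
is nonnegative. By hypothesis, its norm is $O(t_j^{1-\delta})=O(t_j/j^4)$.

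With standard Gaussian vectors $\xi_j$, independent of one another and of everything else, set
$$G_j=M_{\tau_j}-M_{\tau_{j-1}}+C_j^{1/2}\xi_j .$$
For $z\in\mathbf R^2$, the process
$$\exp\Big(i\langle z,M_t-M_{\tau_{j-1}}\rangle+\tfrac12\langle z,(A_t-A_{\tau_{j-1}})z\rangle\Big)$$
is a bounded martingale on $[\tau_{j-1},\tau_j]$. So the conditional characteristic function of $G_j$, given the past, is $e^{-v_j|z|^2/2}$. The $G_j$ are therefore independent with laws $N(0,v_jI)$. Inserting Brownian bridges, we construct $W$ with $W(t_j)=G_1+\dots+G_j$.

Summing the corrections gives
$$t_j-u_{\tau_j}=O(t_j/j^3),\qquad W(t_j)-M_{\tau_j}=O(t_j^{1/2}j^{-1}\log j).$$
By the exponential inequality and the Borel–Cantelli lemma, the oscillations of $M_t$ and of $W(u_t)$ on $[\tau_j,\tau_{j+1}]$ are $O(\sqrt{t_j/j}\,\log j)$. Since $j=t_j^{\delta/4}$, the lemma follows. ∎

### 3.2. Proofs of Theorems 2 and 3 and of the Corollary

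We first bound the clock. By (2.11), $\sigma^2(t)\gg\log|t|$ for large $|t|$. By (2.2) with $\alpha=2$,
$$\sum_kk^{-1}\mathbf P(|S_k|\le k^{1/4})<\infty .$$
Kronecker's lemma shows that the times $k$ with $|S_k|\le k^{1/4}$ have density zero almost surely. Hence $V_n\gg n\log n$. By (2.4) and (D), $V_n\le n^{1+o(1)}$.

In cases (a) and (b), Proposition 4 gives
$$Q_n=V_n+O(n^{1-c})\qquad a.s. \tag{3.1}$$
With Proposition 5, we conclude that $n\log n\ll Q_n\le n^{1+o(1)}$ in all three cases.

Enlarge the space so that $X_k$ is a function of the increment on $[k-1,k]$ of a real Brownian motion. Conditioning on its filtration extends $M_n$ to a continuous martingale $M_t$. Let $A_t$ be its bracket and $u_t=\operatorname{tr}A_t$. The conditional mean of $A_k-A_{k-1}$ is the value at $S_{k-1}$ of
$$\frac12\begin{pmatrix}q+\Re\tilde q&\Im\tilde q\\ \Im\tilde q&q-\Re\tilde q\end{pmatrix}.$$
By the Burkholder–Davis–Gundy inequality, $\mathbf E\|A_k-A_{k-1}\|^2\ll\mathbf E|d_k|^4$. Proposition 3 and Doob's inequality therefore show that, w.h.p., for $N<n\le2N$,
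$$A_n-A_N=\tfrac12(Q_n-Q_N)I+O(N^{1-c}),\qquad\|A_n-A_{n-1}\|\ll N^{1-c}. \tag{3.2}$$

So Lemma 4 applies, and $u_n=Q_n+O(n^{1-c})$. We use the standard almost sure bound
$$|W(t)-W(t')|\ll\sqrt{(1+|t-t'|)\log n}\qquad(t,t'\le n^2). \tag{3.3}$$
Together with Proposition 3, it gives
$$\sum_{k\le n}f(S_k)=W(Q_n)+O(n^{1/2-c})\qquad a.s.$$
In cases (a) and (b), (3.1) and (3.3) allow us to replace $Q_n$ by $V_n$.

It remains to control $U_n=\sum_{k\le n}|r(S_k)|$. By (2.2), $\|\sum_{k=0}^nP^k|r|\|_\infty\le C\sqrt n$. Then (2.8) gives
$$\mathbf E\exp\big(U_n/(2C\sqrt n)\big)\le2 . \tag{3.4}$$
The Borel–Cantelli lemma along powers of $2$ yields $U_n=O(\sqrt n\log\log n)$ almost surely. This proves (1.4) and its analogue in Theorem 3.

The limit points of $W(t)/\sqrt{t\log\log t}$ fill the closed unit disc almost surely. By (3.2), the clock has increments $O(n^{1-c})$, so (3.3) shows that no limit point is lost along the clock. The error in (1.4) is negligible because the clock is $\gg n\log n$. The remaining assertions of Theorem 3 follow from Proposition 5. ∎

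*Proof of the Corollary.* Under (C), the series $w=1+2\Re\sum_{j\ge1}\varphi^j$ converges uniformly on $[\log2,\infty)$. As in (2.11),
$$\frac1{\log|t|}\int e^{ivy}\nu_t(dv)\longrightarrow\mathbf 1_{\{y=0\}}\quad\text{boundedly as }|t|\to\infty .$$
Hence $\sigma^2(t)\sim\kappa\log|t|$.

In each case, the Marcinkiewicz–Zygmund law gives $|S_k|\le k^{\gamma+o(1)}$ almost surely. For every $\gamma'<\gamma$, the times with $|S_k|\le k^{\gamma'}$ have density zero. This follows from the strong law in the second case, and from (2.2) and Kronecker's lemma in the other two. Thus $V_n\sim\kappa\gamma\,n\log n$. The two limit laws now follow from (1.4) and Brownian scaling. ∎

### 3.3. Proof of Theorem 1

For the Cauchy law $\kappa=\gamma=1$, so only the maximal inequality remains to be proved. Put
$$Z_N=\max_{N<n\le2N}\Big|\sum_{N<k\le n}f(S_k)\Big| .$$

We first bound $\mathbf EZ_N^4$. The function defining $f$ is entire in $s$. It is $O((1+|t|)^{1/2})$ for $\Re s\ge1/2$, and $O(2^{-\Re s})$ for $\Re s\ge3/2$. By Poisson's formula, $P^jf(t)$ is its value at $s=\frac12+j+it$. Hence $G=\sum_{j\ge1}P^jf$ is bounded, and the variables
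$$f(S_k)+G(S_k)-G(S_{k-1})$$
are martingale differences. By (1.1), $\mathbf E|f(S_k)|^4\ll\log^4(k+1)$. Burkholder's inequality then gives $\mathbf EZ_N^4\ll N^2\log^4N$.

Since $\sigma^2(t)\ll\log(2+|t|)$, Propositions 3 and 4, together with (2.4) and (3.2), provide an event $\Omega_N$ of probability $1-O(N^{-c})$ on which
$$Z_N\le\max_{N<n\le2N}|M_n-M_N|+C\sqrt N,\qquad u_{2N}-u_N\le CN\log N .$$
For $N=2^j$, $j\ge2$, and all $y$ larger than a constant, the exponential martingale inequality gives
$$\mathbf P(\Omega_N,\ Z_N>ya_N)\le4j^{-cy^2}.$$
Hence $\sup_NZ_N\mathbf 1_{\Omega_N}/a_N$ is square integrable. On the complementary events, the Cauchy–Schwarz inequality gives
$$\sum_Na_N^{-2}\,\mathbf E\big[Z_N^2\mathbf 1_{\Omega_N^c}\big]\ll\sum_NN^{-c}\log^2N<\infty .$$
Finally, (3.4) gives $\sum_N\mathbf E(U_{2N}/a_N)^4\ll\sum_jj^{-2}<\infty$. Since $\sum_{4\le N<n}a_N\ll a_n$, the maximal inequality follows. ∎

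### 3.4. Asymptotic behavior along the Bernoulli walk

We now prove Theorem 4. The notation is local to this subsection, and constants may depend on $h$. Let $s_k=S_k/h$, and for $y\in\mathbf Z$ put
$$a(y)=\zeta(\tfrac12+ihy)-1,\qquad\Delta u(y)=u(y+1)-2u(y)+u(y-1).$$
For a large integer $M$, put $Y=hM$. By (1.5), for $|y|\le M$,
$$a(y)=\sum_{2\le m\le Y}m^{-1/2-ihy}-\frac{Y^{1/2-ihy}}{\frac12-ihy}+O(M^{-1/2}). \tag{3.5}$$

*Upper bound.* Put $\vartheta=1-\frac1{2(1+\lambda)}$. Summing geometric series in (3.5) gives
$$\sum_{0\le y\le M}a(y)\ll M^{1/2}\log M+\sum_{2\le m\le Y}m^{-1/2}\min\Big(M,\Big\|\frac{h\log m}{2\pi}\Big\|^{-1}\Big).$$
Group the $m$ according to the integer $j$ nearest to $h\log m/2\pi$. The group $j=0$ contributes $O(1)$. In group $j\ge1$ we have $m\asymp q_j\ll M$ and $\|h\log m/2\pi\|\asymp|m-q_j|/q_j$. So this group contributes
$$\ll q_j^{1/2}\log(2q_j)+\min\big(Mq_j^{-1/2},\ q_j^{1/2}/\|q_j\|\big).$$
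If $\lambda<\infty$, no $q_j$ is an integer, and $\|q_j\|\gg q_j^{-\lambda-\varepsilon}$. The minimum is then $O(M^{\vartheta+\varepsilon})$. For $\lambda=\infty$ this bound is trivial. There are $O(\log M)$ groups, so
$$\sum_{0\le y\le M}a(y)\ll M^{\vartheta+\varepsilon}\qquad\text{for every }\varepsilon>0 .$$
By conjugation, the same holds for negative $y$.

Solve $\frac12\Delta F=a$ on $\mathbf Z$ with $F(0)=F(1)=0$. Then $F(y\pm1)-F(y)\ll(1+|y|)^{\vartheta+\varepsilon}$. The sequence $F(s_n)-\sum_{k<n}a(s_k)$ is a martingale whose $k$-th increment has second moment $O(k^{\vartheta+\varepsilon})$. Doob's inequality, the Borel–Cantelli lemma and the bound $|s_n|\le n^{1/2+o(1)}$ give
$$|\Lambda_n|\le n^{(1+\vartheta)/2+o(1)}\qquad a.s.$$
This is the required upper bound.

*Lower bound.* For large $j$, let $m$ be an integer nearest to $q_j$. Put $\xi=h\log m-2\pi j$, so that $|\xi|\ll\|q_j\|/q_j$. Choose an integer $M$ with
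$$M\ge C_0m,\qquad M|\xi|\ll1, \tag{3.6}$$
where $C_0$ is a large constant. Define
$$u(y)=(1-|y|/M)_+\,m^{ihy}=(1-|y|/M)_+\,e^{i\xi y}.$$

Multiply (3.5) by $u(y)$ and sum over $y$. Each term of the Dirichlet polynomial produces a nonnegative value of the Fejér kernel, and the term of index $m$ produces $Mm^{-1/2}$. The pole term produces $O(M^{1/2})$, because $(\frac12-ihy)^{-1}=i/(hy)+O(y^{-2})$ and the sums $\sum_{1\le y\le n}y^{-1}\sin\beta y$ are uniformly bounded. Therefore
$$\Big|\sum_yu(y)a(y)\Big|\ge Mm^{-1/2}-CM^{1/2}\ge\tfrac12Mm^{-1/2}. \tag{3.7}$$

Let $\tau$ be the exit time of the walk from $(-M,M)$, and put
$$\Psi(x)=\mathbf E_x\sum_{k<\tau}a(s_k)\qquad(|x|\le M).$$
Then $a=-\frac12\Delta\Psi$ inside the interval, and both $\Psi$ and $u$ vanish at $\pm M$. Also,
$$\sum_{|y|<M}|\Delta u(y)|\ll M^{-1}+|\xi|+M\xi^2\ll M^{-1}.$$
Summation by parts in (3.7) gives
$$B:=\max|\Psi|\gg M^2m^{-1/2}.$$
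In particular $B\gg M^{3/2}$, so $\max_{|y|\le M}|a(y)|\le B/4$ for large $j$.

Start the walk at a point $x$ with $|\Psi(x)|=B$. Stop it at time $\tau$, or earlier if a partial sum of the $a(s_k)$ exceeds $B/4$ in modulus. Let $\pi_0$ be the probability of stopping earlier. The strong Markov property gives $B\le B/2+\pi_0B$, so $\pi_0\ge1/2$.

With probability at least $3/4$, the walk started at $0$ reaches $x$ and then leaves $(-M,M)$ within $CM^2$ steps. Consequently,
$$\mathbf P\Big(\max_{n\le CM^2}|\Lambda_n|\ge cM^2m^{-1/2}\Big)\ge\frac14 . \tag{3.8}$$

The choice $M\asymp m$ always satisfies (3.6). With this choice, (3.8) shows that $\limsup|\Lambda_n|/n^{3/4}>0$ with probability at least $1/4$.

If $0<\lambda'<\lambda$, then for infinitely many $j$ we may take $M\asymp m^{1+\lambda'}$. This gives the same conclusion with the exponent $1-\frac1{4(1+\lambda')}$ in place of $3/4$.

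These upper limits are unchanged by finite permutations of the steps. By the Hewitt–Savage law, they are positive almost surely. Letting $\lambda'\uparrow\lambda$ completes the proof. ∎
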